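# Hardness of minimizing parity networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parity networks are the combinatorial core of quantum circuits built from CNOT gates and phase rotations. Amy, Azimzadeh and Mosca proved that finding a smallest one is NP-hard in two restricted models, and left the unrestricted problem open. We show that it is NP-hard, and that it has no polynomial time approximation scheme unless P = NP, even when the required parities are the edges of a bipartite graph. We also settle two questions on graphic instances arising from the work of Cao, Lu, Nie, Sun and Tian. Every graph with $n$ vertices and $m$ edges has a network of size $m+O(n^{3/2})$, which is best possible, and their conjectured characterization of the graphs with a perfect network is false.

## 1 Introduction

A CNOT gate adds the value of one wire to the value of another, modulo 2. In a circuit of such gates every wire carries, at every moment, the parity of some set of inputs. The circuit is a *parity network* for a family $\mathcal S$ of sets if the parity of each member of $\mathcal S$ is carried by some wire at some time. The *minimum parity network problem* asks for such a circuit with as few gates as possible. It has two standard versions. In the *free* version the final state of the wires is arbitrary, while in the *closed* version every wire has to return to its input value.

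Parity networks were introduced by Amy, Azimzadeh and Mosca [2] to describe the CNOT cost of circuits made of CNOT gates and $Z$-rotations. An important special case arises when $\mathcal S$ is the edge set of a graph $G$. A closed network for $G$ is the CNOT part of a circuit for the Ising evolution $\exp(-i\theta\sum_{uv\in E(G)}Z_uZ_v)$, which is the cost layer of the quantum approximate optimization algorithm for MaxCut [4]. For example, the triangle on $a,b,c$ has a closed network with five gates. Add $b$ to $a$, add $c$ to $b$, and add $b$ to $a$ again. This produces the three parities, and two more gates restore the wires.

It was shown in [2] that minimization is NP-hard if all gates must have the same target, and also if the inputs are given in an encoded form. The complexity of the problem without such restrictions was left open. Hardness is also known for a depth-bounded variant on a prescribed architecture [8]. Recently, finding a shortest CNOT circuit for a given linear map was proved NP-hard by Acuaviva, Acuaviva and Acuaviva [1], who also obtain APX-hardness, by Li and Guan (see the accounts in [6, 11]), and by Pavlogiannis [10]. In that problem the instance is the final state of the wires. In ours the final state is unconstrained or trivial.

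The closest work to ours is the study of graphic instances by Cao, Lu, Nie, Sun and Tian [3]. They proved that a closed network for a connected graph with $n$ vertices and $m$ edges has at least $m+n-1$ gates, and called a network of this size *perfect*. They showed that graphs with a so-called perfect cancellation ordering have perfect networks, and conjectured the converse. They also proved that it is NP-complete to decide whether such an ordering exists, so the conjecture would imply hardness of the closed problem. For arbitrary graphs they gave a randomized construction of expected size $m+O(n^{3/2}\sqrt{\log n})$, and examples that require $m+\Omega(n^{3/2})$ gates.

This paper has two main results. The first is that both versions of the minimum parity network problem are NP-hard. It is already NP-complete to decide whether a graph has a free network of size $m$, or a perfect network. The second is that neither version has a polynomial time approximation scheme unless P = NP, even for bipartite graphs and even if clean ancillas are allowed. We also remove the logarithmic factor from the upper bound of [3], and refute the conjecture by a graph on 16 vertices. Table 1 compares these results with what was known.

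**Table 1.** Parity networks for graphs. Entries in bold are proved in this paper.

| Question | Earlier work | Present state |
|---|---|---|
| Minimum size | NP-hard in restricted models, for general $\mathcal S$ [2] | **NP-hard, free or closed** |
| Existence of a perfect network | sufficient condition, conjectured necessary [3] | **NP-complete; the condition is not necessary** |
| Inapproximability | none | **some constant factor larger than 1** |
| Largest value of optimum minus $m$ | $\Omega(n^{3/2})$ and $O(n^{3/2}\sqrt{\log n})$ [3] | $\boldsymbol{\Theta(n^{3/2})}$ |

Section 2 fixes the notation, and Section 3 proves the lower bounds on which the later arguments rest. Section 4 gives the upper bound. Section 5 contains the hardness results, and Section 6 presents the counterexample.

## 2 Preliminaries

Let $V$ be a set of $n$ variables, with one wire for each. A *term* is a subset of $V$, regarded as a vector over $\mathbb F_2$. It is *odd* or *even* according to its cardinality. Initially wire $v$ holds $\{v\}$. The gate that *adds* wire $c$ to a different wire $t$ replaces the term of $t$ by the symmetric difference of the two terms. We call $c$ the *control*, $t$ the *target*, and the new term the *outcome* of the gate. A term *appears* if some wire holds it at some time.

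Let $G=(V,E)$ be a simple graph with $m$ edges. A *network* for $G$ is a sequence of gates in which every edge appears, and its *size* is the number of gates. It is *closed* if every wire $v$ holds $\{v\}$ at the end. We denote the minimum size of a network by $OPT(G)$, and that of a closed network by $OPT^\circ(G)$. Producing and erasing the edges one by one shows that

$$m\le OPT(G)\le OPT^\circ(G)\le 2m .$$

In particular, both decision problems are in NP.

For a graph $H$, let $pc(H)$ be the least number of vertex-disjoint paths covering $V(H)$, where a single vertex counts as a path. Thus $pc(H)=1$ if and only if $H$ has a Hamiltonian path.

The next statement is a special case of the correspondence developed in [2]. We include the short argument.

**Proposition 1.** *Suppose that $\theta/\pi$ is not a dyadic rational. Then $OPT^\circ(G)$ is the least number of CNOT gates in a circuit of CNOT gates and $Z$-rotations that implements $\exp(-i\theta\sum_{uv\in E}Z_uZ_v)$ up to a global phase.*

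*Proof.* Put $\chi_A(y)=(-1)^{\sum_{v\in A}y_v}$ for $y\in\{0,1\}^V$. A rotation on a wire holding $A$ multiplies the basis state $y$ by $\exp(-i\alpha\chi_A(y))$ for some angle $\alpha$. Hence inserting one rotation per edge turns a closed network into a circuit of the required kind.

Conversely, take such a circuit. The operator is diagonal, so the CNOT gates restore all wires. Let $\alpha_A$ be the total angle applied to the term $A$. Then $\sum_A\alpha_A\chi_A-\theta\sum_{e\in E}\chi_e$ is a constant plus $2\pi$ times an integer-valued function. Taking the Fourier coefficient at an edge $e$ gives $\alpha_e-\theta\in 2\pi\,2^{-n}\mathbb Z$. Therefore $\alpha_e\ne0$, and $e$ appears. ∎

## 3 Lower bounds

Fix a network of size $m+x$ for $G$. For an edge $e$, let $g(e)$ be the first gate with outcome $e$. These $m$ gates are *productive*, and the other $x$ gates are *surplus*.

An ordered pair $(e,f)$ of edges is a *link* if $g(f)$ is the next gate after $g(e)$ that has the same target as $g(e)$. In this case $e$ is the *predecessor* of $f$. Every edge has at most one predecessor and is the predecessor of at most one edge, and links respect the order of time. So the links arrange $E$ into disjoint sequences, which we call *chains*. Note that $(e,f)$ and $(f,e)$ cannot both be links.

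**Lemma 1.** *In a network of size $m+x$ the following hold.*

1. *There are at most $n+x$ chains, and hence at least $m-n-x$ links. If the network is closed, there are at most $x$ chains.*
2. *For every link $(e,f)$ the term $e\triangle f$ appears. At most $x$ distinct terms of this form are not edges.*

*Proof.* Consider only the gates with a given target. The first gate of a chain is either the first of them, or it comes directly after a surplus gate. This gives the bound $n+x$. In a closed network the last gate of a chain is followed by another gate with the same target, since the wire has to be restored. That gate is surplus, as otherwise the chain would continue. This proves the first part.

For a link $(e,f)$, the gate $g(f)$ changes $e$ into $f$, so its control holds $e\triangle f$. This term has two or four elements, so it is the outcome of an earlier gate. If it is not an edge, that gate is surplus. ∎

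**Remark 1.** Suppose that we allow *clean ancillas*, that is, extra wires that initially hold the empty term. The first gate targeting an ancilla copies a term that has already appeared, so it is not productive. Hence Lemma 1 remains true, with $n=|V|$.

The inequality in the next lemma is due to Cao et al. [3]. We give a different proof, which also yields the statement on equality.

**Lemma 2.** *If $G$ is connected, then $OPT^\circ(G)\ge m+n-1$. In a closed network of size $m+n-1$, every even term that appears is an edge.*

*Proof.* Consider the span of the even terms that have appeared so far. Its dimension is $0$ at the beginning and at least $n-1$ at the end, because $G$ is connected. An even outcome is the sum of two even terms or of two odd terms. The dimension can grow only in the second case, and then by at most one. So at least $n-1$ gates change their target from odd to even.

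Every wire starts and ends with an odd term, so equally many gates change their target from even to odd. These gates are surplus, which proves the inequality. If equality holds, all the remaining gates are productive. ∎

Lemma 1 also strengthens the bound for graphs without short cycles, for which [3] gives $7m/6$.

**Corollary 1.** *If $G$ has girth at least five, then $OPT(G)\ge(3m-n)/2$.*

*Proof.* Let $(e,f)$ be a link. Since $G$ has no triangle, $e\triangle f$ is not an edge. Since $G$ has no cycle of length four, $e\triangle f$ determines the unordered pair $\{e,f\}$. So there are at most $x$ links, and $m-n-x\le x$. ∎

## 4 Approximability of dense instances

Procedure 1 is a simplified form of the randomized algorithm of [3], which processes the vertices in random order. We show that it meets a better bound for every order. Let $V=\{1,\dots,n\}$.

> **Procedure 1.** For $i=1,\dots,n$, do the following.
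>
> 1. If wire $i$ holds a pair $\{i,j\}$, add wire $j$ to wire $i$.
> 2. Add wire $i$ to every wire $k>i$ such that $ik\in E$ and wire $k$ holds $\{k\}$.
> 3. For each $j<i$, let $K_j$ be the set of neighbors $k>i$ of $i$ whose wire holds $\{j,k\}$. If $K_j\neq\emptyset$, add wire $j$ to wire $i$, then add wire $i$ to every wire in $K_j$, and then add wire $j$ to wire $i$ again.

**Theorem 1.** *Procedure 1 constructs a closed network of size at most $m+n+4n^{3/2}$ in polynomial time. For infinitely many $n$, some graph on $n$ vertices has $OPT(G)\ge m+\Omega(n^{3/2})$.*

*Proof.* The following invariant holds at the start of round $i$. Every wire $j<i$ holds $\{j\}$. A wire $k\ge i$ holds $\{k\}$ if $k$ has no neighbor smaller than $i$, and otherwise it holds $\{j,k\}$ for the largest such neighbor $j$. Indeed, round $i$ restores wire $i$ and puts $\{i,k\}$ on wire $k$ for every neighbor $k>i$. Thus the procedure builds a closed network for $G$.

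There are $m$ gates whose target is larger than the index of the round, and Step 1 uses at most $n$ gates in total. Apart from these, there are two gates for each pair $(j,i)$ with $K_j\ne\emptyset$ in round $i$. For such a pair, $j$ and $i$ are consecutive in the sorted list of neighbors of some vertex.

At most $n^{3/2}$ pairs satisfy $i-j\le\sqrt n$. The list of one vertex has at most $\sqrt n$ gaps longer than $\sqrt n$, so there are at most $n^{3/2}$ other pairs. This proves the upper bound.

The lower bound, which is also in [3], follows by applying Corollary 1 to the incidence graphs of projective planes. These have girth six and $\Theta(n^{3/2})$ edges. ∎

Consequently both versions can be approximated within a factor of $\min\{2,\,1+5n^{3/2}/m\}$.

## 5 Hardness of computing $OPT$ and $OPT^\circ$

Suppose that a wire runs through the edges at a vertex $u$ without wasting a gate. Then it visits the neighbors of $u$ along a path, and each step of the path has to be supplied by another wire. Both of our reductions use many vertices $u$ to force such a path. Hamiltonian path and tour problems also underlie the fixed-target result of [2] and the reduction of Li and Guan. The latter likewise uses many auxiliary wires to enforce the intended behavior (see [6]).

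### 5.1 Perfect networks

Given an ordering of $V$, let $N^+(v)$ be the set of neighbors of $v$ that come after $v$. A set is *linked* if any two of its members that are consecutive in the induced ordering are adjacent. The following construction is from [3].

**Lemma 3.** *If $N^+(v)$ is linked for every $v$, then $OPT(G)=m$ and $OPT^\circ(G)\le m+n-1$.*

*Proof.* Number the vertices $1,\dots,n$ according to the ordering. In round $i=2,\dots,n$ we treat the neighbors $j<i$ of $i$ in decreasing order, and put $\{j,i\}$ on wire $j$ by a single gate as follows.

If wire $j$ holds $\{j\}$, add wire $i$, which has not been a target yet. Otherwise wire $j$ holds $\{j,k\}$, where $k$ is the member of $N^+(j)$ just before $i$. Then $k$ is adjacent to $i$ and $j<k<i$, so wire $k$ already holds $\{k,i\}$, and we add wire $k$.

After these $m$ gates every edge has appeared. Each wire $j$ holds $\{j\}$ or a pair $\{j,k\}$ with $k>j$, so the wires can be restored in the order $n-1,\dots,1$ by at most one gate each. ∎

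Let $H$ be a graph with $h\ge2$ vertices, and put $M=2h+|E(H)|+1$. We construct a connected graph $G$ from $H$ by adding

- a clique $\{w_1,\dots,w_h\}$, each vertex of which is joined to all of $V(H)$, and
- $M$ vertices, called *twins*, each of which has neighborhood exactly $V(H)$.

Thus $n=M+2h$.

**Lemma 4.** *The following are equivalent.*

(a) *$H$ has a Hamiltonian path.*

(b) $OPT(G)=m$.

(c) $OPT^\circ(G)=m+n-1$.

*Proof.* Let $v_1,\dots,v_h$ be a Hamiltonian path of $H$. Order the twins first, followed by $v_1,w_1,v_2,w_2,\dots,v_h,w_h$. For a twin $u$, the set $N^+(u)=V(H)$ is linked by the choice of the path. For any other vertex $y$, the set $N^+(y)$ contains no twin and contains every $w_i$ that comes after $y$. So of any two consecutive members of $N^+(y)$, at least one belongs to the clique, and the two are adjacent. Now (b) and (c) follow from Lemmas 2 and 3.

Conversely, assume (b) or (c), and take a network of the stated size. By Lemmas 1 and 2, it has at most $n$ chains, and every even term that appears in it is an edge. In particular, $e\triangle f$ is an edge for every link $(e,f)$. So $e$ and $f$ are two sides of a triangle of $G$.

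Fix a twin $u$. If $(ua,ub)$ is a link, then $ab\in E(H)$. Hence the links between edges at $u$ partition $V(H)$ into paths of $H$. Suppose that $H$ has no Hamiltonian path. Then at least two edges at $u$ have no predecessor containing $u$.

Let $ua$ be such an edge. Either it begins a chain, or its predecessor has the form $ay$ with $y$ adjacent to $u$. In the latter case the predecessor is an edge of $H$. An edge is the predecessor of at most one edge, so summing over all twins gives

$$2M\le n+|E(H)|=M+2h+|E(H)|=2M-1,$$

a contradiction. ∎

Since the Hamiltonian path problem is NP-complete, we obtain the first main result.

**Theorem 2.** *It is NP-complete to decide whether a connected graph has a network of size $m$, and it is NP-complete to decide whether it has a perfect network. In particular, the free and the closed minimum parity network problems are NP-hard.* ∎

### 5.2 Inapproximability

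The reduction above does not give a multiplicative gap. Two twins $u,u'$ have the same neighbors, so the single extra term $\{u,u'\}$ converts all edges at $u$ into edges at $u'$. We therefore replace the twins by vertices whose neighborhoods are almost disjoint, but in which every pair representing an edge of $H$ is shared many times.

We start from a gap version of the Hamiltonian path problem. Statements of this kind go back to [7, 9]. For completeness, we derive the form we need by applying the textbook reduction [12] to the following theorem of Feige [5].

*There is an $\varepsilon>0$ for which the following is NP-hard. Given a CNF in which each clause has three distinct variables and each variable occurs in exactly five clauses, distinguish whether it is satisfiable or every assignment falsifies at least an $\varepsilon$ fraction of its clauses.*

**Lemma 5.** *There is a constant $0<\delta<1$ such that the following is NP-hard. Given a graph $H$ on $h$ vertices with all degrees between $1$ and $4$, distinguish $pc(H)=1$ from $pc(H)\ge\delta h$.*

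*Proof.* Take a formula as above, with $N$ variables and $5N/3$ clauses. We first build a digraph. Each variable has a *row* of 18 vertices

$$\ell,\ s_0,\ a_1,\ b_1,\ s_1,\ \dots,\ a_5,\ b_5,\ s_5,\ r,$$

with arcs in both directions between consecutive vertices. There are connectors $c_0,\dots,c_N$, with arcs from $c_{i-1}$ to both ends of row $i$, and from both ends of row $i$ to $c_i$. Each clause $C$ is also a vertex. If the $j$th occurrence of a variable is in $C$, we add the arcs $a_j\to C\to b_j$ when the occurrence is positive, and $b_j\to C\to a_j$ when it is negative.

To obtain $H$, replace each vertex $v$ by a path $v^-v^0v^+$, and each arc $(v,w)$ by the edge $v^+w^-$. All degrees are between 1 and 4, and $h=62N+3\le65N$.

A satisfying assignment gives a Hamiltonian path. Traverse the rows of true variables from left to right and the others from right to left, and visit each clause by a detour from one of its true literals.

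Now suppose that $k$ disjoint paths cover $H$, and let $F$ be the set of arcs whose edges they use. Call a vertex of the digraph *good* if none of its three copies is an end of one of the paths. At most $2k$ vertices are not good. A good vertex has exactly one entering and one leaving arc in $F$. Moreover, two good vertices do not form a directed 2-cycle in $F$, since the paths contain no cycle.

Consider a row all of whose vertices are good. Each $s_j$ is entered from one of its two neighbors and left toward the other, so it is traversed either rightward or leftward. For $1\le j\le 5$, each of $a_j$ and $b_j$ then has exactly one further arc in $F$. There are two possibilities.

- This arc joins $a_j$ and $b_j$. Then $s_{j-1}$ and $s_j$ are traversed in the same direction.
- Both arcs of the detour through the clause are in $F$. Then $s_{j-1}$ and $s_j$ are both traversed rightward if the occurrence is positive, and both leftward if it is negative.

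So all the $s_j$ in the row have the same direction. Set the variable to true if this direction is rightward, and to false otherwise. Assign the variables of the remaining rows arbitrarily.

If a clause vertex and the three rows of its variables consist of good vertices, then the arc of $F$ entering the clause comes from a true literal. A vertex that is not good affects at most five clauses, so at most $10k$ clauses are falsified. In the second case of Feige's theorem this gives $k\ge\varepsilon N/6\ge\varepsilon h/390$. ∎

Fix a constant $\kappa$ such that $K=2^\kappa\ge20/\delta$, and let $H$ be as in Lemma 5. We may assume that $h\ge20/\delta$, because smaller instances can be solved directly.

Put $D=\kappa|E(H)|$, and let $t$ be the least integer with $2^t>(D+1)^{8\kappa}$. We choose $D$ vectors in $\mathbb F_2^t$ such that any at most $8\kappa$ of them are linearly independent. This is done as in the Gilbert–Varshamov argument: each new vector is chosen to differ from all sums of fewer than $8\kappa$ earlier ones. Since $\kappa$ is a constant, this takes polynomial time, and the span $\Gamma$ of the vectors has size polynomial in $h$.

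Distribute the vectors among the edges of $H$, giving $\kappa$ to each. Let $W_e$ be the span of the vectors of the edge $e$, and let $W_v=\sum_{e\ni v}W_e$ for $v\in V(H)$. At most eight edges meet two given vertices. Hence, for distinct $v,v'\in V(H)$,

$$
W_v\cap W_{v'}=\begin{cases}W_{vv'}&\text{if } vv'\in E(H),\\ \{0\}&\text{otherwise.}\end{cases}\tag{1}
$$

Furthermore, $|W_e|=K$, and $W_e\cap W_f=\{0\}$ for distinct edges $e,f$.

We define a bipartite graph $G$. On one side it has a *block vertex* $u_\gamma$ for each $\gamma\in\Gamma$. On the other side it has the *points*

$$p(v,\gamma)=(v,\ \gamma+W_v),\qquad v\in V(H),\ \gamma\in\Gamma .$$

We say that $p(v,\gamma)$ *lies over* $v$. The vertex $u_\gamma$ is adjacent to the $h$ points $p(v,\gamma)$, $v\in V(H)$. As $H$ has no isolated vertex, $|W_v|\ge K$ for all $v$. Therefore

$$
m=h|\Gamma|,\qquad n\le|\Gamma|+\frac{h|\Gamma|}{K}\le\frac{\delta m}{10}.\tag{2}
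$$

**Lemma 6.** *Two block vertices have at most two common neighbors. Two points lying over distinct nonadjacent vertices of $H$ have at most one common neighbor.*

*Proof.* For $\gamma\ne\gamma'$, the vertices $u_\gamma$ and $u_{\gamma'}$ have a common neighbor over $v$ if and only if $\gamma-\gamma'\in W_v$. By (1), this cannot hold for two nonadjacent vertices of $H$, which proves the second claim. If it held for three vertices $v,v',v''$, then they would be pairwise adjacent and $\gamma-\gamma'\in W_{vv'}\cap W_{vv''}=\{0\}$, a contradiction. ∎

**Lemma 7.** *If $pc(H)=1$, then $OPT^\circ(G)\le(1+3\delta/20)m$.*

*Proof.* Let $v_1,\dots,v_h$ be a Hamiltonian path of $H$. First add wire $p(v_1,\gamma)$ to wire $u_\gamma$ for every $\gamma$.

Then, for $j=1,\dots,h-1$, process the $|\Gamma|/K$ cosets $Q$ of $W_{v_jv_{j+1}}$ one at a time. The points $a=p(v_j,\gamma)$ and $b=p(v_{j+1},\gamma)$ are the same for all $\gamma\in Q$. Add wire $b$ to wire $a$, add wire $a$ to wire $u_\gamma$ for every $\gamma\in Q$, and add wire $b$ to wire $a$ again. This changes the term of each of these wires $u_\gamma$ from $\{u_\gamma,a\}$ to $\{u_\gamma,b\}$, and leaves all point wires in their initial state.

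Finally, add wire $p(v_h,\gamma)$ to wire $u_\gamma$ for every $\gamma$. The result is a closed network for $G$ of size

$$m+|\Gamma|+\frac{2(h-1)|\Gamma|}{K}\le\Big(1+\frac1h+\frac2K\Big)m\le\Big(1+\frac{3\delta}{20}\Big)m .\qquad ∎$$

**Lemma 8.** *If $pc(H)\ge\delta h$, then $OPT(G)\ge(1+3\delta/10)m$.*

*Proof.* Take a network of size $m+x$. Call a link *regular* if it has the form $(ua,ub)$, where $u$ is a block vertex and $a,b$ lie over adjacent vertices of $H$.

The regular links at a fixed block vertex partition $V(H)$ into paths of $H$, so there are at most $h-pc(H)\le(1-\delta)h$ of them. Hence there are at most $(1-\delta)m$ regular links in total. By Lemma 1, at least $\delta m-n-x$ links are not regular.

Let $(e,f)$ be a link that is not regular. The term $e\triangle f$ is of one of three kinds.

- It consists of two points lying over distinct nonadjacent vertices of $H$. By Lemma 6, it arises from only one unordered pair of edges.
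- It consists of two block vertices. By Lemma 6, it arises from at most two unordered pairs of edges.
- It consists of two block vertices and two points. It can be split into two edges in at most two ways.

None of these terms is an edge of $G$. By Lemma 1, at most $x$ of them occur, so at most $2x$ links are not regular. Together with (2), this gives

$$3x\ge\delta m-n\ge\frac{9\delta m}{10}.\qquad ∎$$

**Theorem 3.** *There is a constant $c>0$ such that it is NP-hard to distinguish bipartite graphs with $OPT^\circ(G)\le(1+c)m$ from those with $OPT(G)\ge(1+2c)m$. Hence, unless P = NP, neither the free nor the closed minimum parity network problem has a polynomial time approximation scheme. The same holds if any number of clean ancillas may be used.*

*Proof.* Apply Lemmas 5, 7 and 8 with $c=3\delta/20$. The network of Lemma 7 uses no ancillas. The proof of Lemma 8 uses the network only through Lemma 1, so by Remark 1 it remains valid in their presence. ∎

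Proposition 1 translates this into a statement about quantum circuits.

**Corollary 2.** *Fix $\theta$ such that $\theta/\pi$ is not a dyadic rational. Given $G$, it is NP-hard to approximate, within some constant factor larger than 1, the least number of CNOT gates in a circuit of CNOT gates and $Z$-rotations for $\exp(-i\theta\sum_{uv\in E}Z_uZ_v)$.* ∎

## 6 Perfect networks and perfect cancellation orderings

Following [3], an ordering of $V$ is a *perfect cancellation ordering* if $N^+(v)\cap C$ is linked for every vertex $v$ and every component $C$ of $G-v$. For a 2-connected graph this is the hypothesis of Lemma 3. Cao et al. conjectured that every graph with a perfect network has such an ordering.

The conjecture fails because different wires can walk along paths that are not compatible with any single ordering of the vertices. Let $G_0$ consist of a star with center $b$ and leaves $a_1,a_2,a_3$, together with four vertices of *type* $(i,j)$ for each pair $1\le i<j\le3$. A vertex of type $(i,j)$ is adjacent exactly to $a_i$, $b$ and $a_j$. The graph $G_0$ is 2-connected, with $n=16$ and $m=39$.

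**Lemma 9.** *The graph $G_0$ has a perfect network.*

*Proof.* Perform the following steps in order, where $u$ ranges over the twelve added vertices and $(i,j)$ denotes the type of $u$.

1. Add wire $a_i$ to wire $u$. This produces the edge $ua_i$.
2. Add wire $b$ to wires $a_1,a_2,a_3$. This produces the edges of the star.
3. Add wire $a_i$ and then wire $a_j$ to wire $u$. This produces $ub$ and then $ua_j$.
4. Add wire $b$ to wires $a_1,a_2,a_3$ again.
5. Add wire $a_j$ to wire $u$.

The first three steps use 39 gates, and the last two restore all wires with 15 gates. ∎

**Lemma 10.** *The graph $G_0$ has no perfect cancellation ordering.*

*Proof.* Suppose that it has one. Since $G_0$ is 2-connected, $N^+(v)$ is linked for every $v$. Two of the three leaves are on the same side of $b$ in the ordering, say $a_1$ and $a_2$. Let $y$ be the first of $a_1,a_2,b$.

If a vertex $u$ of type $(1,2)$ came before $y$, then $N^+(u)=\{a_1,a_2,b\}$, and the nonadjacent vertices $a_1,a_2$ would be consecutive in this set. So all four vertices of type $(1,2)$ belong to $N^+(y)$.

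Listed in order, $N^+(y)$ forms a path of $G_0$ that avoids $y$. The four vertices have total degree at least six in this path. All their neighbors on the path lie in $\{a_1,a_2,b\}\setminus\{y\}$, and these two vertices have total degree at most four in the path. This is a contradiction. ∎

**Theorem 4.** *There is a 2-connected graph that has a perfect network but no perfect cancellation ordering.* ∎

## 7 Conclusions

We proved that the minimum parity network problem is NP-hard, and hard to approximate within some constant factor, in both the free and the closed version. This holds for parities of two variables and without any restriction on the gates. For graphs we also determined the order of magnitude of the worst-case number of gates needed beyond one per edge, and showed that perfect cancellation orderings do not characterize the graphs with a perfect network.

The constant in Theorem 3 is small, and for sparse graphs we know no approximation ratio bounded away from the trivial ratio 2. The best achievable ratio remains open. Our reductions use vertices of large degree, so the complexity of the problem on graphs of bounded degree remains open as well.
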